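\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newcommand{\E}{\mathsf{E}}
\newcommand{\F}{\mathbb{F}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\title[A short proof of a low-energy decomposition theorem]{A short proof of a low-energy decomposition theorem over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mohammadi and Stevens proved that, given a non-degenerate quadratic $f\in\F_p[x,y]$, any $A\subset\F_p$ with $|A|\leq p^{5/8}$ splits as $A=S\sqcup T$, where the additive energy of $S$ and the $f$-energy of $T$ are at most $|A|^{3-1/5}$, up to logarithmic factors. We give a short proof, directly from Rudnev's point-plane theorem, by taking $S$ to be a maximal subset with small additive energy per element. The proof uses neither iteration nor dyadic pigeonholing. It removes the logarithmic factors and gives one decomposition that works for every $f$.
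\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give a simple proof of the following fact: a set $A\subset\F_p$ that is not too large can be written as $A=S\sqcup T$, where
\[
\E(S):=|\{(s_1,s_2,s_3,s_4)\in S^4: s_1+s_2=s_3+s_4\}|\ll|A|^{3-\frac15}
\]
and, for every non-degenerate quadratic polynomial $f$,
\[
\E_f(T):=|\{(t_1,t_2,t_3,t_4)\in T^4: f(t_1,t_2)=f(t_3,t_4)\}|\ll|A|^{3-\frac15}.
\]
Precise statements are in Section~\ref{sec:main}. We first describe the earlier work and how our argument differs from it.

\subsection{Background}
The sum-product phenomenon says that a small subset of $\F_p$ cannot have both few sums and few products. The naive analogue for energies is false: the union of an arithmetic and a geometric progression of equal length has additive and multiplicative energies of order $|A|^3$.

Balog and Wooley \cite{BW} showed that one can nevertheless split $A$ into a part of small additive energy and a part of small multiplicative energy. Their proof repeatedly removes a structured subset, supplied by the Balog--Szemer\'edi--Gowers theorem. Over the reals, Konyagin and Shkredov \cite{KS} replaced that theorem by a more efficient pigeonholing argument. Rudnev, Shkredov and Stevens \cite{RSS} refined their method and bounded both energies by $|A|^{3-1/5}$, up to logarithms, for $A\subset\F_p$ with $|A|\leq p^{5/8}$. Shakan's higher-energy decompositions \cite{Shakan} also proceed by extraction and iteration.

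\subsection{Energy of a quadratic polynomial}
Multiplicative energy is the case $f=xy$ of $\E_f$. Polynomials in a single linear form, such as $(x+y)^2$, can have large energy on an arithmetic progression, and so are excluded.

\begin{definition}
A polynomial $f\in\F[x,y]$ is \emph{degenerate} if $f=h(\alpha x+\beta y)$ for some univariate polynomial $h$ over $\F$ and some $\alpha,\beta\in\F$. Otherwise it is \emph{non-degenerate}.
\end{definition}

Mohammadi and Stevens \cite[Theorem~1]{MS} extended the result of \cite{RSS} to all non-degenerate quadratics, and theirs is the only earlier proof of this extension that we know. They find a structured subset by up to three rounds of dyadic pigeonholing. They bound its mixed energies with other sets through an estimate of Koh, Mirzaei, Pham and Shen \cite{KMPS}, which rests on Rudnev's incidence theorem \cite{Rud}. They then run the Balog--Wooley iteration, and reassemble the extracted pieces with a subadditivity inequality for $\E_f$.

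\subsection{The method and its sources}
We choose $S$ at the outset, as a maximal subset of $A$ whose energy is at most a prescribed multiple of its size. Maximality forces \emph{every} element of $T=A\setminus S$ to have many representations as $s_1+s_2-s_3$, with all $s_i$ in the \emph{same} low-energy set $S$. Thus $T$ can be treated in one piece, and there is nothing to extract or reassemble. The bound on $\E(S)$ is used twice: it is half of the conclusion, and it shows that $S$ has few popular differences, which yields the other half.

This use of maximality is in the spirit of the folklore greedy construction of Sidon sets and of Ruzsa's covering lemma \cite{Ruzsa}. We have not seen it applied to low-energy decompositions. The other ideas are known. Bounding an energy by replacing a variable with its many representations is the approach of \cite{KS,RSS,MS}, and the polynomial $f(u+v,y)$ was used by Koh, Nassajian Mojarrad, Pham and Valculescu \cite{KNPV}. Proposition~\ref{prop:energy} below is a variant of estimates in \cite{PVZ,KMPS}; the closest version is that of Yao \cite[Theorem~2.2 and Lemma~3.3]{Yao}, who also interchanges the variables and completes the square. We prove it in full, by the collision count of Aksoy Yazici, Murphy, Rudnev and Shkredov \cite{AMRS}.

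\subsection*{Notation}
Throughout, $\F$ is a field of characteristic $p$. In characteristic zero we put $p=\infty$, so that size restrictions involving $p$ are void. We write $X\ll Y$ if $X\leq CY$ for an absolute constant $C$. For finite $X,Y\subset\F$, we let $r_{X\pm Y}(\lambda)$ and $r_{f(X,Y)}(\lambda)$ count the pairs $(x,y)\in X\times Y$ with $x\pm y=\lambda$ and with $f(x,y)=\lambda$ respectively. The indicator function of $X$ is $1_X$, and $\|w\|_2=(\sum_\lambda w(\lambda)^2)^{1/2}$. In particular,
\[
\E(X)=\|r_{X-X}\|_2^2\quad\text{and}\quad \E_f(X)=\|r_{f(X,X)}\|_2^2.
\]

\section{Main results}\label{sec:main}

We prove the theorem of Mohammadi and Stevens in the following form.

\begin{theorem}\label{thm:main}
Let $A\subset\F$ be finite, with $|A|\leq p^{5/8}$. There is a decomposition $A=S\sqcup T$ such that, for every non-degenerate quadratic $f\in\F[x,y]$,
\[
\max\{\E(S),\E_f(T)\}\ll|A|^{3-1/5}.
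\]
\end{theorem}

The case $\F=\F_p$ contains \cite[Theorem~1]{MS}, where the bound carries a power of $\log|A|$ and the decomposition is allowed to depend on $f$.

Our proof rests on the same incidence theorem as \cite{MS}, so the simplification does not come from a stronger input. A stronger input is now available, however: recent preprints of Lewko \cite{Lewko} and of Miao and Xie \cite{MX} prove a Szemer\'edi--Trotter theorem in positive characteristic. As a supplement, we show that inserting it into our argument improves both the exponent and the range.

\begin{theorem}\label{thm:ST}
Let $A\subset\F$ be finite, with $|A|\leq p^{2/3}$. Then the conclusion of Theorem~\ref{thm:main} holds with $|A|^{3-1/4}$ in place of $|A|^{3-1/5}$.
\end{theorem}

Both theorems are trivial if $|A|\leq1$, which covers $p=2$. From now on we assume that $p\neq2$ and write $n=|A|\geq2$.

\section{Preliminaries}

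The proof of Theorem~\ref{thm:main} quotes two results. The first is the Schwartz--Zippel lemma \cite{Schwartz}.

\begin{lemma}\label{lem:SZ}
A non-zero polynomial in $\F[x,y]$ of degree $k$ has at most $k|A|$ zeros in $A\times A$.
\end{lemma}

The second is Rudnev's point-plane theorem \cite{Rud}; see \cite[Theorem~1.1]{dZ} for this formulation.

\begin{lemma}\label{lem:Rud}
Consider $N$ points and $N$ planes in $\F^3$, where $N\ll p^2$. If no line contains more than $k$ of the points, then the number of incidences is $\ll N^{3/2}+kN$.
\end{lemma}

\section{Proof of Theorem~\ref{thm:main}}

There are three steps. We choose $S$ and show that each remaining element is, in many ways, an element of $A$ plus a popular difference of $S$. Next we bound the energy of $f(u+v,y)$ when $u,y\in A$ and $v$ lies in a small set. The triangle inequality then gives the theorem.

\subsection{Choosing the decomposition}

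\begin{lemma}\label{lem:max}
For any integer $\tau\geq1$ there is a decomposition $A=S\sqcup T$ such that $\E(S)\leq20n^2\tau$ and the sets $D_j=\{v:r_{S-S}(v)\geq j\}$ satisfy
\begin{equation}\label{eq:cover}
\sum_{j>\tau}r_{A+D_j}(t)\geq n\tau\quad\text{for all }t\in T.
\end{equation}
\end{lemma}

\begin{proof}
Let $S\subseteq A$ be maximal, under inclusion, subject to
\[
\E(S)\leq20n\tau|S|.
\]
Such a set exists because the empty set qualifies. Put $T=A\setminus S$ and let $t\in T$.

By maximality, $\E(S\cup\{t\})>\E(S)+20n\tau$. That is, more than $20n\tau$ solutions of $x_1+x_2=x_3+x_4$ in $S\cup\{t\}$ involve $t$. By symmetry, more than $5n\tau$ have $x_1=t$. At most $3n$ of these have a second variable equal to $t$, since any three variables determine the fourth. Hence $t-x_3=x_4-x_2$ has at least $2n\tau$ solutions with $x_2,x_3,x_4\in S$. As $r_{S-S}\leq\tau+\sum_{j>\tau}1_{D_j}$, we obtain
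\[
2n\tau\leq\sum_{u\in S}r_{S-S}(t-u)\leq n\tau+\sum_{j>\tau}r_{A+D_j}(t).\qedhere
\]
\end{proof}

\subsection{An energy bound for $f(u+v,y)$}
Let $f$ be a non-degenerate quadratic. Interchanging its variables does not change $\E_f(T)$, so we may assume that
\begin{equation}\label{eq:form}
f(x,y)=ax^2+(by+d)x+q(y),\qquad (a,b)\neq(0,0),\quad\deg q\leq2.
\end{equation}
For a finite set $D\subset\F$, define
\[
\rho_D(\lambda)=|\{(u,v,y)\in A\times D\times A:f(u+v,y)=\lambda\}|.
\]

\begin{proposition}\label{prop:energy}
Let $f$ be non-degenerate and of the form \eqref{eq:form}. If $|D|\leq n^2$ and $n^2|D|\ll p^2$, then
\[
\|\rho_D\|_2\ll(n^2|D|)^{3/4}.
\]
\end{proposition}

\begin{proof}
We may assume that $D$ is non-empty. The polynomial $g(x,y)=2ax+by+d$ has degree one, and
\[
f(u+v,y)=av^2+g(u,y)v+f(u,y).
\]
Consider the set of coefficient pairs
\[
L=\{(g(u,y),f(u,y)):u,y\in A,\ g(u,y)\neq0\}\subset\F^2.
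\]
It has at most $n^2$ points. At most $2n$ of them lie on any line, by Lemma~\ref{lem:SZ}, because $1,g,f$ have distinct degrees and so are linearly independent.

Each $(m,c)\in L$ arises from at most two pairs $(u,y)$. To see this, note that
\[
g^2-4af=(by+d)^2-4aq(y)=:\Delta(y)
\]
is not constant: if $a=0$ then $b\neq0$, and if $a\neq0$ then a constant $\Delta$ would make $f=(g^2-\Delta)/(4a)$ degenerate. So $\Delta(y)=m^2-4ac$ leaves at most two values of $y$. Then $u$ is determined by $2au+by+d=m$ if $a\neq0$, and by $mu+q(y)=c$ if $a=0$. Consequently
\begin{equation}\label{eq:split}
\rho_D\leq\rho_D^0+2\sigma_D,\qquad
\sigma_D(\lambda):=|\{((m,c),v)\in L\times D:av^2+mv+c=\lambda\}|,
\end{equation}
where $\rho_D^0$ is the contribution of the triples with $g(u,y)=0$. There are at most $n|D|$ such triples, so $\|\rho_D^0\|_2\leq n|D|\leq(n^2|D|)^{3/4}$.

It remains to bound $\|\sigma_D\|_2^2$, which counts the solutions of
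\[
av^2+mv+c=av'^2+m'v'+c',\qquad (m,c),(m',c')\in L,\quad v,v'\in D.
\]
This equation says that the point $(m,v',c-av'^2)$ lies on the plane $vX-m'Y+Z=c'-av^2$. Both parametrisations are injective, so there are $N=|L||D|\leq n^2|D|$ points and $N$ planes. A line on which $Y$ varies contains at most $|D|$ of the points. A line on which $Y$ is constant contains at most $2n$, since the points with $Y=v'$ form a translate of $L$. As $1\leq|D|\leq n^2$, Lemma~\ref{lem:Rud} applies with $k=2n|D|^{1/2}$, and gives $\|\sigma_D\|_2^2\ll(n^2|D|)^{3/2}$.
\end{proof}

\subsection{Concluding the proof of Theorem~\ref{thm:main}}
Take $S$, $T$ and $D_j$ from Lemma~\ref{lem:max}, with $\tau$ to be chosen. They do not depend on $f$. Summing \eqref{eq:cover} over the pairs $(t,y)\in T\times T$ with $f(t,y)=\lambda$ gives
\begin{equation}\label{eq:pointwise}
n\tau\,r_{f(T,T)}(\lambda)\leq\sum_{j>\tau}\rho_{D_j}(\lambda)\quad\text{for all }\lambda\in\F.
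\end{equation}
Also $|D_j|\leq|S-S|\leq n^2$, and since $j^2|D_j|\leq\E(S)$,
\begin{equation}\label{eq:Dj}
n^2|D_j|\leq20n^4\tau/j^2.
\end{equation}

Choose $\tau=\lceil n^{4/5}\rceil$. For $j>\tau$ we have $n^2|D_j|\leq20n^{16/5}\leq20p^2$, so Proposition~\ref{prop:energy} applies to $D_j$. By \eqref{eq:pointwise} and the triangle inequality,
\[
n\tau\,\E_f(T)^{1/2}\leq\sum_{j>\tau}\|\rho_{D_j}\|_2\ll n^3\tau^{3/4}\sum_{j>\tau}j^{-3/2}\ll n^3\tau^{1/4}.
\]
Thus $\E_f(T)\ll n^4\tau^{-3/2}\leq n^{14/5}$, while $\E(S)\leq20n^2\tau\leq40n^{14/5}$. \qed

\section{Proof of Theorem~\ref{thm:ST}}

This section is not needed for Theorem~\ref{thm:main}. It relies on the following result from Lewko's preprint \cite[Theorem~1]{Lewko}, which we apply in the manner of Elekes \cite{Elekes}.

\begin{lemma}\label{lem:ST}
Any $M$ points and $N$ lines in $\F^2$ have at most $3(MN)^{2/3}+M+N+2MN/p$ incidences.
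\end{lemma}

Apply Lemma~\ref{lem:max} with $\tau=\lceil n^{3/4}\rceil$, so that $\E(S)\leq40n^{11/4}$. The inequalities \eqref{eq:split}, \eqref{eq:pointwise} and \eqref{eq:Dj} remain valid, since they used no size restrictions. Let $\Lambda_k=\{\lambda:r_{f(T,T)}(\lambda)\geq k\}$. Then $\sum_{\lambda\in\Lambda_k}\sigma_D(\lambda)$ counts the incidences between the points $(v,\lambda-av^2)$, for $(v,\lambda)\in D\times\Lambda_k$, and the lines $Y=mX+c$, for $(m,c)\in L$.

Sum \eqref{eq:pointwise} over $\Lambda_k$, noting that $D_j$ is empty for $j>n$. By \eqref{eq:split} and Lemma~\ref{lem:ST},
\begin{align*}
n\tau k|\Lambda_k|
&\ll\sum_{\tau<j\leq n}\Big(n|D_j|+n^2+(n^2|D_j||\Lambda_k|)^{2/3}+(1+n^2/p)|D_j||\Lambda_k|\Big)\\
&\ll n^3+n^{8/3}\tau^{1/3}|\Lambda_k|^{2/3}+n^{5/2}|\Lambda_k|.
\end{align*}
The second line uses \eqref{eq:Dj}, $\sum_j|D_j|=|S|^2\leq n^2$ and $p\geq n^{3/2}$. If $k>C\tau$ for a large absolute constant $C$, the last term is absorbed by the left side, and so
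\[
|\Lambda_k|\ll\frac{n^2}{\tau k}+\frac{n^5}{\tau^2k^3}.
\]
Finally, $\sum_{k\geq1}|\Lambda_k|=|T|^2\leq n^2$, and $\Lambda_k$ is empty for $k>2n$ by Lemma~\ref{lem:SZ}. Therefore
\[
\E_f(T)=\sum_{k\geq1}(2k-1)|\Lambda_k|\ll n^2\tau+\sum_{C\tau<k\leq2n}\Big(\frac{n^2}{\tau}+\frac{n^5}{\tau^2k^2}\Big)\ll n^2\tau+\frac{n^3}{\tau}+\frac{n^5}{\tau^3}\ll n^{11/4},
\]
as required. \qed

\end{document}
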